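# Connected Sets in Regular Graphs of Large Degree

Claude

*Autonomous unpublished manuscript*

**Abstract**

Let $G$ be a connected $d$-regular graph with $n$ vertices, and let $\mathcal C$ be the family of vertex sets which induce a connected subgraph. Let $c_d$ be the upper limit of $(|\mathcal C|/2^n)^{1/n}$ over such graphs as $n\to\infty$. Theorem: $c_d=1-(\frac52+o(1))\frac{1}{d2^d}$ as $d\to\infty$. This answers Haslegrave's question on the rate at which $c_d$ approaches $1$. The same formula holds for graphs of maximum degree at most $d$ and for connected dominating sets. After a short account of the earlier bounds, we obtain the lower bound from Kleitman's lemma, applied to blow-ups of subdivided cubic expanders. The matching upper bound comes from a study of the isolated points which can occur near a single edge. The lower bound develops a method used by Knill for graph generated union-closed families.

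## 1 Preliminaries

Graphs are finite and simple. Let $G$ be a graph with vertex set $V$, where $|V|=n$. The set of neighbors of $v$ is $N(v)$. For $A\subseteq V$, let
$$N(A)=\bigcup_{v\in A}N(v),\qquad \partial A=N(A)\setminus A.$$
The *ball* of radius $r$ about $v$ consists of the vertices at graph distance at most $r$ from $v$. The *components* of $A$ are the vertex sets of the components of the subgraph induced by $A$. The set $A$ is *connected* iff it has exactly one component. It is *dominating* iff $A\cup N(A)=V$.

Let $\mathcal C(G)$ be the family of connected sets. Define
$$c(G)=\left(\frac{|\mathcal C(G)|}{2^n}\right)^{1/n},\qquad c_d=\limsup c(G),$$
where the upper limit is taken over connected $d$-regular graphs as $n\to\infty$.

Throughout, $S$ denotes a uniformly random subset of $V$, and families of subsets of $V$ are identified with events. A *filter* is a family closed under taking supersets. An *ideal* is a family closed under taking subsets. We say that $S$ *misses* $A$ iff $S\cap A=\emptyset$. The event that $u$ is an *isolated point* of $S$ is
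$$I_u=\{u\in S\text{ and } S\text{ misses }N(u)\}.$$

Asymptotic notation refers to $d\to\infty$ and is uniform in the graph. The symbol $\tilde O(1)$ stands for a quantity bounded in absolute value by a fixed power of $\log d$.

## 2 Families of connected sets

The following problem is due to Vince [11].

**Problem 2.1** *What is the value of $c_3$?*

Haslegrave [5] considered all degrees, showed that $c_d\to1$, and asked the next question in the last section of his paper.

**Problem 2.2 The growth rate problem.** *How quickly does $c_d$ approach $1$?*

Upper bounds had been studied earlier because the number of connected sets controls the running time of dynamic programming for the traveling salesman problem. Björklund, Husfeldt, Kaski and Koivisto [2] deduced the following from Shearer's entropy lemma.

**Theorem 2.3** *If $G$ has maximum degree at most $d$, then $|\mathcal C(G)|\le (2^{d+1}-1)^{n/(d+1)}+n$.*

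This gives $1-c_d\ge(\frac12-o(1))/(d2^d)$. The bound obtained in [5] by exposing vertices one at a time has the same leading term. Kangas, Kaski, Koivisto and Korhonen [6] improved Theorem 2.3 for $d=3,4,5$ and gave constructions for these degrees. Better constructions for small degrees were found by Cambie, Goedgebeur and Jooken [4].

For large degrees, Haslegrave [5] used graphs with small connected dominating sets to prove the following.

**Theorem 2.4** $1-c_d=O(1/d)$.

For even $d$ one does better by replacing each vertex of a cycle by an independent set of size $d/2$. This gives $1-c_d=O(2^{-d/2}/d)$, which is still exponentially far from Theorem 2.3.

The constructions of [4] are built from Moore graphs, and a positive answer to the next question is conjectured there.

**Problem 2.5** *Let $M$ be a $d$-regular Moore graph. Is $c(G)\le c(M)$ for every $d$-regular graph $G$ with at least as many vertices as $M$?*

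Here we count the graphs which attain the Moore bound for even girth as Moore graphs. Corollary 3.5 gives a negative answer for girth six.

A connected set with more than one element has no isolated points. It therefore belongs to the union-closed family generated by the edges of $G$. Knill [8] proved the following about this family.

**Theorem 2.6** *If $G$ has an edge, then some edge is included in at most half of the subsets of $V$ without isolated points.*

His proof reduces a global count to an inequality about the neighborhoods of the two ends of one edge. It treats the requirement that a point is not isolated as a filter, and combines many such requirements by Kleitman's lemma. We take the second idea from [8]. It gives our lower bound. The first has an analogue in Corollary 3.19, an inequality for the two ends of an edge, from which the constant $\frac52$ arises.

## 3 Connected sets in regular graphs of large degree

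Problem 2.2 has the following answer.

**Theorem 3.1**
$$c_d=1-\left(\frac52+o(1)\right)\frac1{d2^d}.$$

A stronger form is given in Theorem 3.22. The result is asymptotic in $d$. It does not determine $c_d$ for a given $d$, and in particular it leaves Problem 2.1 open. From now on $d$ is assumed to be sufficiently large.

We begin with the lower bound, for which we need Kleitman's lemma.

**Theorem 3.2** (Kleitman [7]) *If the events $A_1,\dots,A_m$ are all filters or all ideals, then $\Pr(\bigcap A_i)\ge\prod\Pr(A_i)$.*

Morgenstern [9] constructed non-bipartite cubic Ramanujan graphs of arbitrarily large girth. Their bipartite double covers show that there is a constant $h_0>0$ with the following property. There are connected bipartite cubic graphs $H$ of arbitrarily large girth in which every vertex set $U$ is joined to its complement by at least $h_0\min(|U|,m-|U|)$ edges, where $m$ is the order of $H$.

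**Definition.** Let $H$ be such a graph, with a proper $3$-coloring of its edges. Let $H^*$ be obtained by subdividing each edge once. Its vertices are called *nodes*. The old ones are *branch nodes* and the new ones are *middle nodes*.

Write $d=b_1+b_2+b_3$ with the $b_i$ as equal as possible. Give weight $b_i$ to the middle nodes of color $i$. Give weights $\lfloor d/2\rfloor$ and $\lceil d/2\rceil$ to the branch nodes on the two sides of $H$. The total weight of a set $X$ of nodes is $w(X)$.

The graph $G_H$ is formed by replacing each node by an independent set whose size is its weight, and each edge of $H^*$ by a complete bipartite graph.

The graph $G_H$ is connected and $d$-regular. It has $n=md$ vertices, and $H^*$ has $5m/2=5n/(2d)$ nodes.

**Lemma 3.3** *There is a constant $h>0$ such that the following holds if the girth of $H$ is large enough. If $X$ is a connected set of $H^*$ with at least two and at most half of the nodes, then*
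$$w(\partial X)\ge\max\left(\tfrac76d-3,\ \tfrac14hd|X|\right).$$

**Proof.** Let $U$ be the set of branch nodes in $X$. For each edge of $H$ leaving $U$, either its middle node or its outer end is in $\partial X$. Thus
$$3|\partial X|\ge h_0\min(|U|,m-|U|).$$
A middle node of $X$ with no neighbor in $U$ has both neighbors in $\partial X$, so $|X|\le4|U|+\frac32|\partial X|$. A middle node outside $X\cup\partial X$ has no neighbor in $U$, so at most $\frac52(m-|U|)+|\partial X|$ nodes are outside $X$. This last quantity also bounds $|X|$. Hence $|\partial X|\ge h|X|$ with $h=(12/h_0+2)^{-1}$. Every weight is at least $d/3-1\ge d/4$, which gives the second bound.

The first bound is clear if $|\partial X|\ge4$. Otherwise $|X|<4/h$, and by the assumption on the girth $X\cup\partial X$ induces a tree. Then $|\partial X|=|U|+2$. So $X$ consists of one branch node and at least one middle node, and $\partial X$ consists of three nodes, at least one of them a branch node. The first bound follows. ∎

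**Theorem 3.14** below will be used only for the upper bound; the lower bound is the following.

**Theorem 3.4** *If $H$ is as in Lemma 3.3, then the number of connected dominating sets of $G_H$ is at least*
$$2^n\exp\left(-\left(\tfrac52+O(2^{-d/6})\right)\frac n{d2^d}\right).$$

**Proof.** Let $X$ range over the connected sets of $H^*$ with at most half of the nodes. Let $A_X$ be the event that $S$ meets the blow-up of $\partial X$. This is a filter of probability $1-2^{-w(\partial X)}$.

Suppose that every $A_X$ holds. The events with $|X|=1$ show that every vertex has a neighbor in $S$. The nodes whose blow-ups meet $S$ form a connected set, since otherwise the smallest component $X$ would violate $A_X$. There are at least two such nodes. Therefore $S$ is connected and dominating.

If $|X|=1$, then $w(\partial X)=d$. A node belongs to at most $9^s$ connected sets of size $s$, as is seen by walking around a spanning tree. By Lemma 3.3,
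$$\sum_X2^{-w(\partial X)}\le\frac{5n}{2d}\left(2^{-d}+\sum_{s\ge2}9^s2^{-\max(7d/6-3,\ hds/4)}\right)=\frac{5n}{2d}\left(2^{-d}+O(2^{-7d/6})\right).$$
Theorem 3.2 now gives the result. ∎

**Corollary 3.5** *Let $d-1$ be a sufficiently large prime power, and let $M$ be the incidence graph of a projective plane of order $d-1$. Then $c(M)<c_d$.*

**Proof.** The graph $M$ has $n=2(d^2-d+1)$ vertices, and two vertices have at most one common neighbor. Hence $S$ has an isolated point with probability at least $n2^{-d-1}-n^22^{-2d}$. Only $n$ connected sets have an isolated point, so $1-c(M)\ge(\frac12-o(1))2^{-d}$. Compare this with Theorem 3.4. ∎

We turn to the upper bound.

**Definition.** A component of $S$ is *local* iff it is included in a ball of radius $5$.

**Theorem 3.6** *If $G$ is $d$-regular, then the probability that $S$ has no local component is at most*
$$\exp\left(-\left(\tfrac52-o(1)\right)\frac n{d2^d}\right).$$

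Fix such a graph $G$. We shall find events which force a local component, are nearly disjoint in pairs, and have probabilities adding up to at least $(\frac52-o(1))n/(d2^d)$. The next lemma shows that this is enough. Its proof combines the inductive argument of the Erdős–Lovász local lemma [10] with the Boppana–Spencer proof of Janson's inequality [3].

**Lemma 3.7** *Let $E_1,\dots,E_m$ be events, where $E_i$ is determined by $S\cap V_i$. Suppose that each $V_i$ meets at most $D$ of the sets $V_1,\dots,V_m$, that $\Pr(E_i)\le1/(8D)$, and that $\Pr(E_i\cap E_j)\le q$ for $i\ne j$. Then the probability that no $E_i$ occurs is at most*
$$\exp\Big(2mDq-\sum_i\Pr(E_i)\Big).$$

**Proof.** Let $A_J$ be the event that no $E_l$ with $l\in J$ occurs. We show by induction on $|J|$ that $\Pr(A_J)>0$, and that $\Pr(E\mid A_J)\le2\Pr(E)$ whenever $E$ is determined by $S\cap(V_i\cup V_j)$ for some $i,j$.

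Positivity follows from the induction hypothesis, since $\Pr(E_l\mid A_{J\setminus\{l\}})<1$. Let $J_1$ consist of the $l\in J$ for which $V_l$ meets $V_i\cup V_j$, and let $J_2=J\setminus J_1$. If $J_1=\emptyset$, then $E$ is independent of $A_J$. Otherwise the induction hypothesis gives
$$\Pr(A_{J_1}\mid A_{J_2})\ge1-2D\cdot\frac2{8D}=\frac12,$$
and so $\Pr(E\mid A_J)\le2\Pr(E\mid A_{J_2})=2\Pr(E)$.

Now take $J=\{1,\dots,i-1\}$ and split it in the same way with $j=i$. We get
$$\Pr(E_i\mid A_J)\ge\Pr(E_i\cap A_{J_1}\mid A_{J_2})\ge\Pr(E_i)-2Dq.$$
Multiply the complementary probabilities. ∎

Let
$$L=\lceil(\log_2d)^2\rceil,\qquad\Delta=L^3.$$
Both are $\tilde O(1)$, while $2^L$ exceeds every fixed power of $d$.

**Definition.** The vertex $v$ is *fragile* iff, with probability at least $2^{L-d}$, the set $S$ has a component in the ball of radius $5$ about $v$.

Suppose that at least $n/d$ vertices are fragile. Then at least $n/d^{14}$ of them can be chosen with disjoint balls of radius $6$. The corresponding events are independent, so the probability in Theorem 3.6 is at most $\exp(-nd^{-14}2^{L-d})$. This yields:

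**Observation 3.8** *In proving Theorem 3.6 we may assume that fewer than $n/d$ vertices are fragile.*

If $A\ne\emptyset$, then $S$ meets $A$ and misses $\partial A$ with probability at least $2^{-|\partial A|-1}$. Hence:

**Observation 3.9** *If $v$ is not fragile and $A$ is a non-empty subset of the ball of radius $5$ about $v$, then $|\partial A|\ge d-L$.*

Vertices with almost the same neighbors tend to be isolated together, so we collect them into groups.

**Definition.** Let $\rho(u,v)=|N(u)\setminus N(v)|$. Since $G$ is regular, $\rho$ is a pseudometric. The *clusters* are the classes of the equivalence relation generated by $\rho(u,v)\le L$. A cluster is *narrow* iff its $\rho$-diameter is at most $\Delta$, and *wide* otherwise. A cluster is *large* iff it is narrow and has at least $d^{0.9}$ vertices.

In the union of the wide clusters, choose a maximal set of vertices with pairwise $\rho$-distances greater than $L$. Call these vertices *marked*. The *cells* are the narrow clusters and the singletons of marked vertices. For a cell $Q$ and $v\in V$, let
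$$p_v(Q)=\frac{|N(v)\cap Q|}{|Q|}.$$

**Lemma 3.10** *If $t$ is in a wide cluster, then all but at most $L\Delta$ vertices of $N(t)$ have at least $L$ marked neighbors.*

**Proof.** Some vertex of the cluster is at $\rho$-distance more than $\Delta/2$ from $t$, and it is reached from $t$ by steps of length at most $L$. Thus for $0\le i<L$ the cluster has a vertex at $\rho$-distance between $4Li$ and $4Li+L$ from $t$. By maximality there is a marked vertex at $\rho$-distance between $4Li-L$ and $4Li+2L$ from $t$. These $L$ marked vertices are distinct, and each is adjacent to all but at most $\Delta$ vertices of $N(t)$. ∎

Let $Q$ be a cell and $t\in Q$. Every vertex of $Q$ has at least $d-\Delta$ neighbors in $N(t)$. Counting these edges gives the first two assertions below. Averaging the second over $t$ gives the third.

**Observation 3.11** *We have $|Q|\le d+2\Delta$, and*
$$\sum_{v\in N(t)}(1-p_v(Q))\le\Delta,\qquad\sum_{v\in V}p_v(Q)(1-p_v(Q))\le\Delta.$$

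**Definition.** Two large clusters $X$ and $Y$, possibly equal, are *linked* iff at least a quarter of the pairs in $X\times Y$ are adjacent. We then write $X\sim Y$. The *valency* of $X$ is the number of clusters linked to it. Let
$$\Gamma(X)=\{v\in V\mid p_v(X)\ge\tfrac13\}.$$

**Lemma 3.12** *Let $X$ and $Y$ be large clusters.*

(i) *If $X\sim Y$, then every $x\in X$ is adjacent to all but at most $6\Delta$ vertices of $Y$, and $Y\subseteq\Gamma(X)$.*

(ii) *If $X\not\sim Y$, then $Y\cap\Gamma(X)=\emptyset$.*

(iii) $\sum_{v\notin\Gamma(X)}p_v(X)\le2\Delta$ *and* $d-2\Delta\le|\Gamma(X)|\le3d$.

(iv) $\sum_{Y\sim X}|Y|\le(1+o(1))d$.

**Proof.** The numbers $p_y(X)$ with $y\in Y$ differ by at most $\Delta/|X|=o(1)$. This proves (ii). If $X\sim Y$, these numbers are at least $\frac15$, so Observation 3.11 gives $\sum_{y\in Y}(1-p_y(X))\le5\Delta$. The sum is the average of $|Y\setminus N(x)|$ over $x\in X$, and the quantities averaged differ by at most $\Delta$. This and symmetry prove (i), and (iv) follows from (i). Part (iii) follows from Observation 3.11 and $\sum_vp_v(X)=d$. ∎

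Two vertices of a narrow cluster have a common neighbor. By (i), a cluster reached from $X$ by at most three links therefore lies in the ball of radius $5$ about every vertex of $X$.

**Definition.** For a cell $Q$, let
$$E_Q=\bigcup_{u\in Q}I_u,\qquad\kappa(Q)=2^d\Pr(E_Q).$$
We call $\kappa(Q)$ the *cost* of $Q$.

**Lemma 3.13** *Let $Q$ and $Q'$ be distinct cells.*

(i) $1-2^{-|Q|}\le\kappa(Q)\le d$.

(ii) $\Pr(E_Q\cap E_{Q'})\le4d^22^{-d-L}$.

(iii) *If $Q$ is a large cluster linked to itself, then $\kappa(Q)\ge5$.*

**Proof.** Write $Q=\{u_1,u_2,\dots\}$. The event that $u_i$ is isolated and $u_1,\dots,u_{i-1}\notin S$ has probability at least $2^{-d-i}$. These events are disjoint, which gives the lower bound in (i). The upper bound follows from $|Q|\le2d$.

If $u\in Q$ and $u'\in Q'$, then $|N(u)\cup N(u')|>d+L$. This gives (ii).

In case (iii), at most $6\Delta$ of the events $I_u$ with $u\in Q$ can occur together, by Lemma 3.12(i). Hence $\kappa(Q)\ge|Q|/(12\Delta)\ge5$. ∎

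A large cluster thus costs at least $1-o(1)$. It costs more if the neighborhoods of its vertices differ. The next result measures the increase.

**Theorem 3.14** *Let $N_1,\dots,N_m$ be $d$-sets, $m\ge1$, whose union has $d+j$ elements. The probability that $S$ misses at least one of them is at least $2^{-d}(2-2^{-j})$.*

**Proof.** This is clear for $m=1$. Suppose that it holds for $N_1,\dots,N_m$, with union $U$. Add a $d$-set $N'$ which has $i$ elements outside $U$. We may assume that $i\ge1$.

Then $|U\setminus N'|=j+i$, and $|N_l\setminus N'|=|N'\setminus N_l|\ge i$ for every $l$. If $S$ misses $N'$ and contains at least $j+1$ elements of $U\setminus N'$, it meets every $N_l$. This happens with probability at least $2^{-d}2^{-j}(1-2^{-i})$. Adding this to the previous bound gives $2^{-d}(2-2^{-j-i})$. ∎

**Definition.** Let $X$ be a large cluster. The set $S$ is *full on $X$* iff $N(S\cap X)\supseteq\Gamma(X)$. Let
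$$\beta(X)=\mathbf E\left[2^{d-|N(S\cap X)|}\,\mathbf 1_{\{S\text{ is full on }X\}}\right].$$
The cluster $X$ is *tight* iff $\beta(X)\ge1/d$.

Note that $0\le\beta(X)\le1$, and that $S$ fails to be full on $X$ with probability at most $3d\,2^{-|X|/3}=o(1)$.

**Lemma 3.15** *Let $X$ be a large cluster.*

(i) $\kappa(X)\ge2-\beta(X)-o(1)$.

(ii) *If $X$ is tight, then $|N(X)|=d+\tilde O(1)$ and $|N(X)\setminus\Gamma(X)|=\tilde O(1)$.*

**Proof.** We split the variables one at a time, in the manner of van den Berg and Kesten [1]. Let $S'$ be an independent copy of $S$. For $T\subseteq V$, let $S_T$ agree with $S'$ on $T$ and with $S$ elsewhere. Let $P_T$ be the probability that $S_T$ misses $N(u)$ for some $u\in S\cap X$. Then $P_\emptyset=\Pr(E_X)$.

Adding a vertex $v$ to $T$ does not increase $P_T$. To see this, fix $S$ and $S'$ away from $v$. Since $v\notin N(v)$, the event has the form
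$$a\ \text{ or }\ (b\text{ and }v\in S)\ \text{ or }\ (c\text{ and }v\notin S_T)$$
for fixed truth values $a,b,c$. Its probability either stays the same or drops from $1$ to $\frac34$.

Thus $\Pr(E_X)\ge P_V$. Condition on a set $S$ which is full on $X$, and apply Theorem 3.14 to $S'$. This gives (i).

For (ii), choose $x_1,\dots,x_m\in X$ so that each $N(x_i)$ has an element outside the earlier neighborhoods and their union is $N(X)$. If $S$ meets $X$ and contains $s$ of the $x_i$, then $|N(S\cap X)|\ge d+s-1$. Hence $\beta(X)\le2(\frac34)^m$. For tight $X$ we get $m=O(\log d)$ and $|N(X)|\le d+m\Delta$. The second assertion follows by Lemma 3.12(iii). ∎

If $\sum_Q\kappa(Q)\ge5n/(2d)$, the events $E_Q$ will suffice for Theorem 3.6. Until the proof of that theorem we therefore assume that
$$\sum_Q\kappa(Q)<\frac{5n}{2d}.\qquad(*)$$
To pass to a local question, we distribute the cost of each cell among its neighbors.

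**Definition.** The *load* of a vertex $v$ is
$$g(v)=\sum_Q\kappa(Q)p_v(Q).$$
For a large cluster $X$, let $g(X)$ be the average load of its vertices. The large cluster $X$ is *good* iff it has a vertex which is not fragile and $\sum_{Y\sim X}|Y|\ge0.99d$.

We have $\sum_vg(v)=d\sum_Q\kappa(Q)$. By Lemma 3.12(i),
$$g(X)\ge(1-o(1))\sum_{Y\sim X}\kappa(Y).\qquad(**)$$

**Lemma 3.16** *Let $\sum'$ denote summation over ordered pairs $(X,Y)$ of linked good clusters. Then $\sum'|X||Y|=(1+o(1))nd$, and*
$$\sum_Q\kappa(Q)\ge\frac{1-o(1)}{2d^2}\,{\sum}'\,|X||Y|\big(g(X)+g(Y)\big).$$

**Proof.** Each cell costs at least $\frac12$, so by $(*)$ there are at most $5n/d$ cells. The narrow clusters which are not large thus contain $o(n)$ vertices.

If $t$ is in a wide cluster, the average load on $N(t)$ is at least $L/3$, by Lemma 3.10. The sum of these averages over all $t\in V$ is $\sum_vg(v)<5n/2$. So the wide clusters also contain $o(n)$ vertices.

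By Lemma 3.12(ii) and (iii), at most $2\Delta n$ ordered pairs of adjacent vertices lie in large clusters which are not linked. Hence all but $o(nd)$ ordered pairs of adjacent vertices lie in linked large clusters. If $X$ is large and $\sum_{Y\sim X}|Y|<0.99d$, each vertex of $X$ begins at least $0.01d$ of the exceptional pairs. With Observation 3.8, this shows that only $o(n)$ vertices are outside the good clusters. Therefore $\sum'|X||Y|\ge(1-o(1))nd$. The reverse estimate follows from Lemma 3.12(iv).

That lemma also gives
$$d\sum_Q\kappa(Q)\ge\sum_{X\text{ good}}|X|g(X)\ge\frac{1-o(1)}d\,{\sum}'\,|X||Y|g(X).$$
Symmetrize in $X$ and $Y$. ∎

Our aim is now the inequality $g(X)+g(Y)\ge5-o(1)$. It can fail only if both valencies are two, and in that case other local components make up the difference. We first deal with valency one.

**Lemma 3.17** *If $X$ and $Y$ are linked good clusters and $X$ has valency one, then $g(X)+g(Y)\ge5-o(1)$.*

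**Proof.** We have $|Y|\ge0.99d$. Let $X_1,\dots,X_k$ be the clusters linked to $Y$. By $(**)$ we may assume that $k\le3$, and it suffices to show that one of $Y,X_1,\dots,X_k$ costs at least $4-o(1)$.

Let $A$ be the union of these clusters. Then $0.99d\le|A|\le(2+o(1))d$. Since $X$ and $Y$ are good, every vertex of $A$ has at most $(0.01+o(1))d$ neighbors outside $A$.

Choose one vertex from each of the clusters, and let $T_0$ be the set of their neighbors outside $A$. Then $|T_0|\le(0.04+o(1))d$, and each vertex of $A$ has at most $\Delta$ neighbors outside $A\cup T_0$. Let $T_1$ consist of the vertices outside $A\cup T_0$ with at least $\sqrt d$ neighbors in $A$. Then $|T_1|\le3\Delta\sqrt d$. Call the vertices outside $A\cup T_0\cup T_1$ *stray*, and let $A_2$ be the set of vertices of $A$ with at least two stray neighbors.

Suppose that $|A_2|<4d^{0.9}$. Consider the event that $S$ misses $T_0\cup T_1\cup A_2$ and includes no edge between $A\setminus A_2$ and a stray vertex. There are at most $|A|$ such edges. By Kleitman's lemma the event has probability at least
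$$2^{-(0.04+o(1))d}\left(\tfrac34\right)^{(2+o(1))d}\ge2^{-0.9d}.$$
If it occurs and $S$ meets $A$, then $S$ has a component in $A$. The probability that $S$ misses $A$ is at most $2^{-0.99d}$. Thus every vertex of $X$ is fragile, a contradiction.

Consequently one of the clusters includes a set $B\subseteq A_2$ with $|B|\ge d^{0.9}$. For $u\in B$, at most $\Delta\sqrt d$ vertices of $B$, counting $u$, have a stray neighbor in common with $u$. Every other $u'\in B$ satisfies $\rho(u,u')\ge2$, and so $\Pr(I_{u'}\mid I_u)\le\frac18$. The second moment inequality gives
$$\Pr\Big(\bigcup_{u\in B}I_u\Big)\ge\frac{|B|2^{-d-1}}{|B|/8+\Delta\sqrt d}=(4-o(1))2^{-d}.\qquad∎$$

**Definition.** Let $X$ have valency two, and let $Z$ and $Y$ be the clusters linked to it. Define
$$r(X)=\max(0,\ d-|Z|-|Y|),\qquad R(X)=\Gamma(X)\setminus(Z\cup Y).$$

**Lemma 3.18** *In this situation, suppose that $X$ is tight. Then*
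$$g(X)\ge(1-o(1))\left(\kappa(Z)+\kappa(Y)+1-2^{-r(X)}\right).$$

**Proof.** Let $r=\min(r(X),L)$. Every $v\in X$ has at least $r$ neighbors outside $Z\cup Y$. By Lemma 3.15(ii), it is adjacent to all but $\tilde O(1)$ vertices of $N(X)$. We can therefore choose $P\subseteq N(X)\setminus(Z\cup Y)$ with $|P|=\tilde O(1)$ so that every $v\in X$ has at least $r$ neighbors in $P$.

Discard $v\in X$ if it has a neighbor $t\in P$ for which one of the following holds:

- $t$ is in a narrow cluster $Q$ with $p_v(Q)<1-1/L$.
- $t$ is in a wide cluster and $v$ has fewer than $L$ marked neighbors.

By Observation 3.11 and Lemma 3.10, at most $|P|L\Delta=o(|X|)$ vertices are discarded.

Let $v$ be a remaining vertex. If one of its neighbors in $P$ is in a wide cluster, the marked vertices contribute at least $L/2\ge1$ to $g(v)$. Otherwise its neighbors in $P$ lie in narrow clusters $Q_1,Q_2,\dots$, different from $Z$ and $Y$, with $\sum|Q_i|\ge r$. These contribute at least
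$$(1-1/L)\sum_i(1-2^{-|Q_i|})\ge(1-1/L)(1-2^{-r}).$$
In either case, add the contributions of $Z$ and $Y$ and average over $X$. ∎

**Definition.** A *bare pair* is a pair $\{X,Y\}$ of distinct linked good clusters, both of valency two and neither linked to itself. Let $Z$ be the other cluster linked to $X$, and $W$ the other cluster linked to $Y$. Thus
$$Z\sim X\sim Y\sim W,$$
where $Z=W$ is allowed. Let
$$\pi(X,Y)=\beta(Z)\beta(X)\beta(Y)\beta(W)\,2^{-r(X)-r(Y)}.$$
The bare pair is *deficient* iff $\pi(X,Y)\ge1/d$.

**Corollary 3.19** *Let $X$ and $Y$ be linked good clusters. If they form a deficient pair, then*
$$g(X)+g(Y)\ge5-\pi(X,Y)-o(1).$$
*In every other case, $g(X)+g(Y)\ge5-o(1)$.*

**Proof.** If one of the clusters is linked to itself, use $(**)$ and Lemma 3.13(iii). If one has valency one, use Lemma 3.17. If the valencies add up to at least five, use $(**)$ and Lemma 3.13(i).

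There remains the case of a bare pair. If $X$ or $Y$ is not tight, it costs at least $2-o(1)$, and $(**)$ again gives $5-o(1)$. Otherwise Lemmas 3.15(i) and 3.18 give
$$g(X)+g(Y)\ge4+\sum_{i=1}^6(1-a_i)-o(1),$$
where $a_1,\dots,a_6\in[0,1]$ are the four values of $\beta$ and the numbers $2^{-r(X)}$ and $2^{-r(Y)}$. The sum is at least $1-\prod a_i=1-\pi(X,Y)$. If the pair is not deficient, then $\pi(X,Y)=o(1)$. ∎

Let $\{X,Y\}$ be deficient. Then $Z,X,Y,W$ are tight and $r(X),r(Y)\le\log_2d$. By Lemma 3.15(ii), the sets $R(X)$ and $R(Y)$ have $\tilde O(1)$ elements. By Lemma 3.12(ii), they contain no vertex of a large cluster.

**Definition.** For a deficient pair, let $F(X,Y)$ be the event that

(i) $S$ is full on $Z$ and on $X$,

(ii) $S$ misses $N(S\cap(Z\cup X))\setminus(Z\cup X)$,

(iii) $S$ misses $R(Y)$.

The *base* of this event is the unordered pair $\{Z,X\}$. The event $F(Y,X)$, with base $\{W,Y\}$, is defined symmetrically.

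The event $F(X,Y)$ forces a component of $S$ in $Z\cup X$. Since $X$ is good, its probability is less than $2^{L-d}$.

**Lemma 3.20** *If $\{X,Y\}$ is deficient, then $|X||Y|\le d^2/2$, and at least one of $F(X,Y)$ and $F(Y,X)$ has probability at least $\pi(X,Y)2^{-d}$.*

**Proof.** By Observation 3.9 and Lemma 3.15(ii),
$$d-L\le|\partial(X\cup Y)|\le2d-|X|-|Y|+\tilde O(1).$$
Thus $|X|+|Y|\le d+\tilde O(1)$, which proves the first assertion.

Fix $S\cap(Z\cup X)$ so that (i) holds. Then $X\subseteq N(S\cap Z)$ and $Z\subseteq N(S\cap X)$. Conditions (ii) and (iii) require $S$ to miss a set of at most
$$|N(S\cap Z)|-|X|+|N(S\cap X)|-|Z|+|R(Y)|$$
vertices outside $Z\cup X$. Since $S\cap Z$ and $S\cap X$ are independent,
$$2^d\Pr(F(X,Y))\ge\beta(Z)\beta(X)\,2^{|Z|+|X|-d-|R(Y)|}.$$
Multiply this by the corresponding inequality for $F(Y,X)$. Using $|Z|+|Y|\ge d-r(X)$ and $|X|+|W|\ge d-r(Y)$, we get
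$$4^d\Pr(F(X,Y))\Pr(F(Y,X))\ge\pi(X,Y)\,2^{-|R(X)|-|R(Y)|}.$$
The definition of $\beta$ gives $\beta(X)\le2^{d-|\Gamma(X)|}\le2^{r(X)-|R(X)|}$, and similarly for $Y$. Hence
$$2^{-|R(X)|-|R(Y)|}\ge\beta(X)\beta(Y)2^{-r(X)-r(Y)}\ge\pi(X,Y).$$
The product of the two probabilities is therefore at least $\pi(X,Y)^24^{-d}$. ∎

It remains to check that these events have not been counted already.

**Lemma 3.21** *Let $F=F(X,Y)$ for a deficient pair.*

(i) *For every vertex $u$, $\Pr(F\cap I_u)\le2^{-d-L}$.*

(ii) *If $F'=F(X',Y')$ has a different base, then $\Pr(F\cap F')\le2^{-d-L}$.*

**Proof.** Let
$$B=(\Gamma(Z)\cup\Gamma(X))\setminus(Z\cup X).$$
Then $Y\subseteq B$, and $F$ implies that $S$ misses $B$. By Lemma 3.15(ii), $B$ contains all but $\tilde O(1)$ vertices of $\partial(Z\cup X)$. Observation 3.9 gives $|B|\ge d-\tilde O(1)$. Note also that $N(Y)$ has only $\tilde O(1)$ vertices outside $X\cup W$.

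For (i), we may assume that $|B\cup N(u)|<d+L$. Then $u$ is adjacent to all but at most $L$ vertices of $Y$, so that
$$u\in\Gamma(Y)=X\cup W\cup R(Y).$$
If $u\in R(Y)$, then $F$ implies $u\notin S$. If $u\in X$, then $F$ implies that $u$ has a neighbor in $S\cap Z$. In both cases $F\cap I_u=\emptyset$.

Suppose that $u\in W$, and let $A=Z\cup X\cup Y\cup W$. Since $W$ is tight, $|N(W)\setminus N(u)|=\tilde O(1)$. So all but $\tilde O(1)$ vertices of $\partial A$ lie in $(B\cup N(u))\setminus Y$. Then $|\partial A|\le d-d^{0.9}+\tilde O(1)$, contrary to Observation 3.9.

For (ii), define $B'$ from $F'$ as $B$ was defined from $F$. We may assume that $|B\cup B'|<d+L$. Since $|B'|\ge d-\tilde O(1)$, the set $B'$ meets $Y$. Thus $Y$ is not in the base of $F'$ but is linked to one of its members. That member is $X$ or $W$.

If it is $X$, the base of $F'$ must be $\{Z,X\}$, which is excluded. So the base of $F'$ consists of $W$ and a tight cluster $W'\sim W$. Let $A=Z\cup X\cup Y\cup W\cup W'$. All but $\tilde O(1)$ vertices of $\partial A$ lie in $(B\cup B')\setminus Y$. This again contradicts Observation 3.9. ∎

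**Proof of Theorem 3.6.** We form a collection of events, starting with all the $E_Q$. If $(*)$ fails, we add nothing.

If $(*)$ holds, choose for each deficient pair an event of probability at least $\pi(X,Y)2^{-d}$, as in Lemma 3.20. An event $F(X,Y)$ is determined by its base and by which member of the base is $X$. So at most two chosen events have the same base. For each base which occurs, add one chosen event of largest probability to the collection. The probabilities of the added events sum to at least
$$2^{-d}\cdot\tfrac12\sum_{\{X,Y\}\text{ deficient}}\pi(X,Y).$$
On the other hand, Lemma 3.16, Corollary 3.19 and Lemma 3.20 give
$$\begin{aligned}
\sum_Q\kappa(Q)&\ge\left(\tfrac52-o(1)\right)\frac nd-\sum_{\{X,Y\}\text{ deficient}}\frac{|X||Y|}{d^2}\,\pi(X,Y)\\
&\ge\left(\tfrac52-o(1)\right)\frac nd-\tfrac12\sum_{\{X,Y\}\text{ deficient}}\pi(X,Y).
\end{aligned}$$
Whether or not $(*)$ holds, the probabilities of the events in the collection thus sum to at least $(\frac52-o(1))n/(d2^d)$. Each of the events forces a local component.

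Assign $E_Q$ to a vertex of $Q$, and $F(X,Y)$ to a vertex of $X$. Each vertex receives at most three events, and these are determined by the ball of radius $4$ about it. Every event has probability at most $2^{L-d}$. By Lemmas 3.13(ii) and 3.21, Lemma 3.7 applies with
$$m\le3n,\qquad D=d^{10},\qquad q=4d^22^{-d-L}.$$
Since $2mDq=o(n/(d2^d))$, the theorem follows. ∎

Theorem 3.1 is contained in the following statement, which also covers graphs of bounded degree and connected dominating sets.

**Theorem 3.22** *There are numbers $\varepsilon_d\to0$ and constants $K_d$ such that the following hold for all sufficiently large $d$.*

(i) *Every graph with $n$ vertices and maximum degree at most $d$ has at most*
$$K_d\,2^n\exp\left(-\left(\tfrac52-\varepsilon_d\right)\frac n{d2^d}\right)$$
*connected sets.*

(ii) *For infinitely many $n$, some connected $d$-regular graph with $n$ vertices has at least*
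$$2^n\exp\left(-\left(\tfrac52+\varepsilon_d\right)\frac n{d2^d}\right)$$
*connected dominating sets.*

**Proof.** Part (ii) is Theorem 3.4. A connected set with a local component lies in a ball of radius $5$, and there are at most $n2^{d^6}$ such sets. Hence Theorem 3.6 gives (i) for regular graphs.

Adding vertices or edges does not decrease the number of connected sets. It therefore suffices to make a graph of maximum degree at most $d$ regular, using a number of new vertices bounded in terms of $d$.

First join non-adjacent vertices of degree less than $d$ for as long as possible. The remaining vertices of degree less than $d$ form a clique, so at most $d^2$ edge ends are lacking. Supply these two at a time by attaching a new copy of $K_{d+1}$ minus an edge. If one end is left over, then $d$ is odd. In that case take the complement of the disjoint union of a three-vertex path and $(d-1)/2$ edges, and attach its unique vertex of degree $d-1$. The resulting graph is $d$-regular. ∎

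## References

[1] J. van den Berg and H. Kesten. Inequalities with applications to percolation and reliability. *J. Appl. Probab.* 22 (1985), 556–569.

[2] A. Björklund, T. Husfeldt, P. Kaski and M. Koivisto. The traveling salesman problem in bounded degree graphs. *ACM Trans. Algorithms* 8 (2012), Article 18.

[3] R. Boppana and J. Spencer. A useful elementary correlation inequality. *J. Combin. Theory Ser. A* 50 (1989), 305–307.

[4] S. Cambie, J. Goedgebeur and J. Jooken. The maximum number of connected sets in regular graphs. arXiv preprint, 2023.

[5] J. Haslegrave. The number and average size of connected sets in graphs with degree constraints. *J. Graph Theory* 100 (2022). arXiv:2105.13332.

[6] K. Kangas, P. Kaski, M. Koivisto and J. H. Korhonen. On the number of connected sets in bounded degree graphs. *Electron. J. Combin.* 25 (2018).

[7] D. J. Kleitman. Families of non-disjoint subsets. *J. Combin. Theory* 1 (1966), 153–155.

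[8] E. Knill. Graph generated union-closed families of sets. arXiv preprint, 1994.

[9] M. Morgenstern. Existence and explicit constructions of $q+1$ regular Ramanujan graphs for every prime power $q$. *J. Combin. Theory Ser. B* 62 (1994), 44–62.

[10] P. Erdős and L. Lovász. Problems and results on 3-chromatic hypergraphs and some related questions. In *Infinite and Finite Sets*, North-Holland, 1975, 609–627.

[11] A. Vince. The average size of a connected vertex set of a graph—explicit formulas and open problems. *J. Graph Theory* 97 (2021), 82–103.
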